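# The maximum load of two-choice allocation on graphs, up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each ball chooses a random edge of a $\Delta$-regular graph on $n$ vertices and goes to its less loaded endpoint. For $n$ balls we determine the maximum load up to an additive constant, for every graph and every degree. When $\ln\Delta\ge\sqrt{\ln n\ln\ln n}$ it is $\frac12\log_\Delta n+\log_2\ln\Delta+O(1)$. For these degrees, the same formula gives the excess of the maximum over the average load for up to $n\sqrt\Delta$ balls on every regular graph, and for arbitrarily many balls on every expander.

## 1. Previous work and new results

Let $G$ be a simple graph on $n$ vertices. Balls choose independent uniform edges and go to the less loaded endpoint, with ties broken at random. Let $M_m$ be the maximum load after $m$ balls, and call $M_m-m/n$ the *gap*. Throughout, $n$ is large, and "w.h.p." means with probability $1-o(1)$, uniformly over the admissible $G$ and $m$.

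### Previous work

On the complete graph the gap is $\log_2\ln n+O(1)$. This is due to Azar, Broder, Karlin and Upfal [1] for $m=n$, and to Berenbrink, Czumaj, Steger and Vöcking [4] for $m\ge n$.

For $\Delta$-regular graphs, Kenthapadi and Panigrahy [6] proved
$$\Omega\Big(\log\log n+\frac{\log n}{\log(\Delta\log n)}\Big)\le M_n\le\log\log n+O\Big(\frac{\log n}{\log(\Delta/\log^4n)}\Big)+O(1).$$
Greenhill, Mans and Pourmiri [5] extended the upper bound for polynomial degrees to dynamic graphs. Bansal, Prabhu, Singla and Sundaram [3] gave an $O(\log\log n)$-competitive algorithm for irregular graphs. Neither result sharpens the bounds above.

For arbitrary $m$, Peres, Talwar and Wieder [12] proved that the gap is $O(\log n)$ on expanders. Los and Sauerwald [8] obtained sublogarithmic bounds when the nontrivial normalized eigenvalues tend to zero, and $O(\log\log n)$ when they are polynomially small in $n$. The non-greedy strategies of [2, 11] control the maximum minus the minimum load, which is $\Omega(\log n)$ for large $m$.

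### Results

Define
$$\mu=\frac2\Delta,\qquad L=\ln(\Delta\ln n),\qquad p=\max\Big\{j\ge1:\frac{n\mu^j}{j!}\ge1\Big\},\qquad B=\ln\Big(e+\frac pL\Big),\qquad s=\frac LB,$$
$$\Psi=\frac p2+\log_2s,\qquad\qquad \Psi^*=\frac12\log_\Delta n+\log_2\ln\Delta .$$
We always have $\Psi=\Theta(\ln\ln n+\ln n/L)$, and $\Psi^*=\Theta(\Psi)$ when $\Delta\ge\ln n$. Moreover (see Section 2),
$$\Psi=\Psi^*+O(1)\quad\text{if }\ln\Delta\ge\sqrt{\ln n\ln\ln n}.\tag{1}$$

**Theorem 1 ($n$ balls, every degree).** Fix $\kappa\ge1$. If $G$ has average degree $\Delta\ge1$ and maximum degree at most $\kappa\Delta$, then w.h.p.
$$M_n=\Psi+O_\kappa(1).$$
Moreover, for every tie-breaking rule and every $z\ge0$, we have $\Pr(M_n\ge\Psi+C_\kappa+z)\le(\Delta\ln n)^{-1-z/2}$.

In the next two theorems, $G$ is $\Delta$-regular and $c,C>0$ are absolute constants. Let $A$ be the adjacency matrix divided by $\Delta$, let $\lambda_2$ be its second largest eigenvalue, and put $\gamma=\min(1,1-\lambda_2)$.

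**Theorem 2 (expanders, any number of balls).** If $\gamma>0$ and $\Delta\ge(\gamma^{-1}\ln n)^{70}$, then for every $m\ge n$, w.h.p.
$$\Psi-C\le M_m-m/n\le\Psi^*+C.\tag{2}$$

**Theorem 3 (no expansion).** Let $m=tn$ with $1\le t\le c\Delta/\ln n$. Then (2) holds w.h.p. with $C(1+t^2/\Delta)$ in place of $C$. If $G$ is vertex-transitive, (2) holds w.h.p. as stated.

For example, let $\Delta=n^\xi$ with $0<\xi<1$ fixed. In each setting below the gap is
$$\frac1{2\xi}+\log_2(\xi\ln n)+O(1),$$
where the $O(1)$ does not depend on $\xi$.

| Setting | Previous upper bound |
|---|---|
| any regular graph, $m=n$ | $\log_2\ln n+O(1/\xi)$ [6] |
| constant expansion, any $m\ge n$ | $O(\log n)$ [12] |
| any regular graph, $n\le m\le n\sqrt\Delta$ | no comparable bound known to me |
| vertex-transitive, $n\le m\le cn\Delta/\ln n$ | no comparable bound known to me |

The last range is optimal up to a factor $O((\ln\ln n)^2)$, since disjoint cliques have gap $\Omega(\sqrt{t\ln n/\Delta})$ [6, proof of Lemma 2.4]. Outside the degree range in (1), the two sides of (2) are only claimed to agree up to a constant factor. The exponent 70 is not optimized, and I do not know whether the term $t^2/\Delta$ is necessary.

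The proofs build on witness trees [6, 13], the cosh potential [12], mean-field equations [9], and the short-memory reduction of [4]. The main new ingredients are a witness of bounded width (Lemma 6), a covariance bound (Lemma 4), and an explicit Lyapunov weight for the linearized mean-field equations (Lemma 11).

## 2. Preliminaries

### The parameters

For large $n$,
$$p\le\ln n,\qquad 1\le s\le L\le2\ln n,\qquad p/\mu\ge e^{0.4L},\qquad n\mu^p/p!\le e^{L}.\tag{3}$$
The first bound follows from $p!\le n2^p$ and implies the second. For the third, put $y=\Delta(p+1)$. Maximality of $p$ gives $y^{p+1}>n$, so $y\ln y>\ln n$. Hence $y^2\ge\Delta(\ln n)^{0.9}\ge e^{0.9L}$, and $p/\mu\ge y/4$. The fourth follows from $n\mu^p/p!<(p+1)/\mu$.

Stirling's formula now gives $p(\ln(\Delta p)+O(1))=\ln n+O(L)$. Thus $p=\Theta(\ln n/L)$, and substituting back,
$$p=\big(1+O(\tfrac{\ln L}{L})\big)\tfrac{\ln n}{L}+O(1).$$
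This gives the stated orders of $\Psi$ and $\Psi^*$. In the range of (1) it gives $p=\log_\Delta n+O(1)$ and $B=O(1)$, which proves (1).

### Continuous time

Let each ordered pair $(u,v)$ of adjacent vertices ring at rate $1/\Delta$. A ring adds a ball to $u$ if $X_u\le X_v$, and to $v$ otherwise. Write $X(r)$ for the load vector at time $r$, started from a deterministic vector. The number of rings so far is $N(r)\sim\mathrm{Poi}(nr)$, and the jump chain is the original process.

A ring preserves the coordinatewise order $x\le y$. Indeed, if $x$ receives the ball at $u$ and $x_u=y_u$, then $y_u=x_u\le x_v\le y_v$, so $y$ also receives it at $u$. The case of $v$ is the same, with a strict inequality. Consequently:

- Inserting one ring raises exactly one coordinate of each later load vector, by one.
- Common rings never increase $\|x-y\|_1$ or $\|x-y\|_\infty$.

This coupling is standard; see, for example, [10].

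We use two facts about Poisson processes [7]. The *Harris–FKG inequality* says that increasing square-integrable functionals have nonnegative covariance. The *Mecke formula* says that the expectation of a sum over tuples of distinct points equals the integral, against the product intensity, of the expected summand with those points inserted.

**Lemma 4.** Let $f,g$ be bounded increasing functions of the load vector, evaluated at $X(r)$. Suppose that adding one ball raises $g$ by at most $d$. Then
$$0\le\mathrm{Cov}(f,g)\le d\cdot r\,\partial_r\mathbb Ef,\qquad \mathrm{Var}\,g\le d^2nr.$$

*Proof.* Write $N=N(r)$. The functionals $f$, $g$ and $dN\pm g$ are increasing. So $0\le\mathrm{Cov}(f,g)\le d\,\mathrm{Cov}(f,N)$ and $\mathrm{Cov}(dN+g,dN-g)\ge0$. Also $\mathbb Ef=\sum_je^{-nr}(nr)^jf_j/j!$, where $f_j$ is the expectation after $j$ balls. Differentiating gives $r\,\partial_r\mathbb Ef=\mathrm{Cov}(f,N)$. ∎

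**Lemma 5.** Let $G$ be regular, $T\ge1$, $r\le T$ and $0<\zeta\le1$. For a vertex set $S$ and a level $k$, let $F=|\{v\in S:X_v(r)\ge k\}|$. Then
$$\Pr(|F-\mathbb EF|\ge\zeta|S|)\le2\exp\big(-\zeta^2|S|/(8T)\big).$$

*Proof.* The count $F$ increases by one at rate at most $2|S|$. For $|\lambda|\le1$, Lemma 4 with $f=\mathrm{sign}(\lambda)e^{\lambda F}$ and $g=F$ gives
$$|\mathrm{Cov}(e^{\lambda F},F)|\le4T|S||\lambda|\,\mathbb Ee^{\lambda F}.$$
The derivative of $\ln\mathbb Ee^{\lambda(F-\mathbb EF)}$ in $\lambda$ is $\mathrm{Cov}(e^{\lambda F},F)/\mathbb Ee^{\lambda F}$. So this logarithm is at most $2T|S|\lambda^2$. Apply Markov's inequality with $\lambda=\pm\zeta/(4T)$. ∎

## 3. The upper bound in Theorem 1

### A witness of bounded width

Write $[u,i]$ for the ball that raises the load of $u$ to $i$. Its *owner* is $u$, its *height* is $i$, and its *partner* is the other endpoint of its edge. Both endpoints have load at least $i-1$ just before it arrives.

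Fix integers $W\ge3$ and $H>k_0$, with all initial loads at most $k_0$. Suppose that some ball $[a,H+1]$ exists, with partner $b$. Put $S_H=\{a,b\}$, and for $i=H,H-1,\dots$ proceed as follows.

- If $|S_i|\ge W$ or $i=k_0$, stop and put $k=i$.
- Otherwise *process level $i$*: examine the balls $[u,i]$, $u\in S_i$, in order of discovery of $u$. A ball is *fresh* if its partner is undiscovered, and the partner then becomes discovered. Otherwise it is *repeated*. Let $S_{i-1}$ be the set of all vertices discovered so far.

The examined balls are the *witness balls*. Every vertex of $S_i$ reaches load $i$. Also $|S_k|<2W$, and $|S_k|\ge W$ if $k>k_0$.

A processed level $i$ is *pure* if $S_{i-1}=\{a,b\}$, and *mixed* otherwise. The pure levels are the highest ones, and all their balls use the edge $ab$. Let there be $P$ pure levels and $J$ mixed levels. Let the mixed levels contain $F$ fresh and $R$ repeated balls.

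**Lemma 6.** $P+R/3+(k-k_0)\ge H-k_0-\log_2W-2$.

*Proof.* After the first mixed level we have $|S_i|-2\ge1$. A later level with at most two repeated balls satisfies $|S_{i-1}|-2\ge2(|S_i|-2)$, so there are at most $\log_2(2W)$ such levels. Hence $R\ge3(J-\log_2W-2)$. Finally, $P+J=H-k$. ∎

The *record* of the witness consists of $(a,b)$, $k$, and a word with one letter for each ball of a mixed level. The letter says either "fresh" and names a neighbour of the owner, or "repeated" and names a discovered vertex. Reading the word level by level recovers $J$, hence $P$, and then the owner, height and edge of every witness ball. For given $k,F,R$, the number of records is at most
$$n\Delta\,(2\kappa\Delta)^F(4W)^R.\tag{4}$$

### The union bound

Work in discrete time with $n$ balls and $k_0=0$. Put
$$W=\lceil8s\rceil\le9L,\qquad\theta=p+(36\kappa)^2L,\qquad\rho=\mu/\theta.$$
By (3), $\Omega_\kappa(e^{-L})\le\rho\le e^{-0.4L}$. Also $\theta/(4\kappa W)\ge(p/L+(36\kappa)^2)/(36\kappa)\ge e^{B/2}$. Thus, for large $n$,
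$$\frac{8\kappa W}\theta\le\frac12,\qquad8W^2\rho\le\frac{\rho^{2/3}}2,\qquad\Big(\frac{4\kappa W}\theta\Big)^W\le e^{-4L}\le\frac{\rho^2}2.\tag{5}$$

If $k>0$, also take the lowest $k$ balls in each of the first $W$ vertices of $S_k$, and call them *bottom balls*. Together with the witness balls, this gives $N=2P+F+R+Wk$ distinct balls.

*The $2P$ balls of the pure levels arrive last among these.* Indeed, they arrive after both $a$ and $b$ reach load $H-P$. On the other hand, each ball $[u,j]$ with $u\in S_j$ and $k\le j<H-P$ precedes some $[u',j+1]$ with $u'\in S_{j+1}$. Each bottom ball arrives no later than some $[u,k]$ with $u\in S_k$. Following these relations upward proves the claim.

Fix a record. There are at most $n^N/N!$ choices for the set of arrival times. Among the first $N-2P$ times, specify which belong to bottom balls, and specify the owner of each other ball. There are at most $2^{F+R+Wk}W^{F+R}$ ways to do this. The balls of one owner arrive in order of height, so every witness ball now has a prescribed time and edge.

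A prescribed edge is chosen with probability $\mu/n$. A bottom ball must choose an edge meeting a prescribed set of $W$ vertices, which has probability at most $2\kappa W/n$. Since $1/N!\le e^\theta\theta^{-N}$, the record occurs with probability at most
$$e^\theta\rho^{2P}(2W\rho)^{F+R}(4\kappa W/\theta)^{Wk}.$$
Summing over records and using (4), (5) and Lemma 6,
$$\Pr(M_n>H)\le n\Delta e^\theta\rho^{2(H-\log_2W-2)}\sum_{F,R,k\ge0}2^{-F-R-k}.$$
By Stirling's formula and (3), $ne^\theta\rho^p\le e^{O_\kappa(L)}n\mu^p(e/p)^p\le e^{O_\kappa(L)}$. Therefore
$$\Pr(M_n>H)\le e^{O_\kappa(L)}\rho^{2(H-p/2-\log_2W-2)}.$$
Since $\rho\le e^{-0.4L}$ and $W\le 9s$, this proves the tail bound in Theorem 1. The tie-breaking rule was not used. ∎

## 4. The lower bound in Theorem 1

The following lemma, with $k_0=0$, completes the proof of Theorem 1.

**Lemma 7.** Let $G$ be as in Theorem 1. Suppose that initially the vertices of load at least $k_0$ span at least half of the edges. Then w.h.p., after $n$ further balls, the maximum load is at least $k_0+\Psi-11$.

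*Proof.* From the spanned subgraph, repeatedly delete vertices of degree less than $\Delta/8$. This leaves a subgraph $G'$ with minimum degree at least $\Delta/8$ and at least $n\Delta/8$ edges. Use continuous time, and put
$$\tau=\frac L{4(L+p)},\qquad\ell=\max\{0,\lfloor\log_2(s/200)\rfloor\}.$$

*Phase 1: the interval $[0,\tau]$.* Take consecutive windows of lengths $\tau2^{-i}$, $i=1,\dots,\ell$. Let $a_i$ be the minimum, over $u\in G'$, of the probability that $u$ has load at least $k_0+i$ after window $i$. Thus $a_0=1$.

With probability at least $\tau2^{-i}/16$, some pair $(u,v)$ with $uv\in G'$ rings in window $i$. The first such ring is independent of the earlier windows. If $u$ and $v$ both had load at least $k_0+i-1$ before the window, then $u$ has load at least $k_0+i$ after it. By the positive correlation in Lemma 4, $a_i\ge\tau2^{-i}a_{i-1}^2/16$. Hence
$$\ln(1/a_\ell)\le\sum_{i=1}^\ell2^{\ell-i}\ln(16\cdot2^i/\tau)\le2^\ell\ln(64/\tau)\le7B\,2^\ell.$$
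So $a_\ell\ge e^{-L/20}$; this is trivial if $\ell=0$.

Let $Z$ count the edges whose endpoints both have load at least $k_0+\ell$ at time $\tau$. Lemma 4 gives
$$\mathbb EZ\ge n\Delta e^{-L/10}/8\ge n^{4/5}\Delta/8,\qquad\mathrm{Var}\,Z\le n(\kappa\Delta)^2.$$
By Chebyshev's inequality, w.h.p. $Z\ge n\Delta e^{-L/10}/16$.

*Phase 2: the interval $(\tau,1-\tau]$.* If $p\le4$, this phase is not needed. Otherwise, each of the $Z$ edges independently rings exactly $p-4$ times with probability at least
$$e^{-2}(1-2\tau)^p\frac{\mu^{p-4}}{(p-4)!}=\Omega\Big(e^{-L}\cdot\frac{(p/\mu)^4}n\Big)=\Omega(e^{0.6L}/n).$$
The expected number of edges that do so is $\Omega(e^{L/2})\to\infty$, so w.h.p. one does.

In either case some vertex has load at least $k_0+\ell+(p-4)/2\ge k_0+\Psi-11$ at time $1-\tau$. Since $\tau=\Omega(1/\ln n)$, w.h.p. $N(1-\tau)\le n$. ∎

## 5. A criterion for many balls

From now on $G$ is $\Delta$-regular. Put
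$$I_u(k)=\mathbf 1\{X_u\ge k\},\qquad Y_u(k)=\frac1\Delta\sum_{v\sim u}I_v(k).$$
A vertex $u$ of load $k-1$ receives a ball at rate $Y_u(k-1)+Y_u(k)$.

**Proposition 8.** There are absolute constants $c_0,C_0>0$ with the following property. Start from a vector with average load $\bar x$. Let $D\ge0$, and let $T',T$ be integers with $0\le T'\le T-3$ and $T\le c_0\Delta/\ln n$. Suppose that:

1. w.h.p. all loads at time $T'$ are at most $\bar x+T/2$;
2. at each integer time $r\in[T',T]$, $\mathbb EY_u(\bar x+r+D)\le1/256$ for all $u$;
3. at time $T-3$, the expected fraction of vertices with load below $\bar x+T-D$ is at most $1/8$.

Then w.h.p. the gap after $(T-1)n$ further balls lies in $[\Psi-D-C_0,\ \Psi^*+D+C_0]$.

*Proof.* Since $T=o(n)$, w.h.p. $N(T-3)\le(T-2)n$ and $N(T)\ge(T-1)n$.

*Lower bound.* By hypothesis 3 and Lemma 5, w.h.p. three quarters of the vertices have load at least $\bar x+T-D$ after $(T-2)n$ balls. They span at least half of the edges, so Lemma 7 applies.

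*Upper bound.* Put $k_0=\lceil\bar x+T+D+2\rceil$ and $h(r)=k_0-(T-r)/2$. Call a ball placed in $w$ *rare* if, just before it arrives, at most $\Delta/128$ neighbours of $w$ have load at least that of $w$. Rare balls enter $w$ at rate at most $1/64$, and $(e^4-1)/64<1$. So if $\nu_w$ counts the rare balls entering $w$ during a deterministic interval of length at most $j_w$, the exponential supermartingale gives
$$\mathbb E\exp\Big(4\sum_w\nu_w\Big)\le\exp\Big(\sum_wj_w\Big).\tag{6}$$
This remains true if deterministic rings are inserted, provided their balls are not counted.

Let $\mathcal B$ be the event that all initial loads are at most $h(0)$, and that every non-rare ball arriving at a time $r\le T$ has height at most $h(r)$. This event holds w.h.p. Hypothesis 1 covers times up to $T'$. For later times, hypothesis 2 and Lemma 5 (with $c_0$ small) show that w.h.p. $Y_u(\bar x+r+D)\le1/128$ for all $u$ at all integer times $r\in[T',T]$. A non-rare ball at time $r>T'$ then has height at most $\bar x+\lceil r\rceil+D+1\le h(r)$.

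Build the witness of Section 3 with this $k_0$ and $W=\lceil\ln\Delta\rceil$. Fix a record. In order to apply the Mecke formula, insert its witness balls at fixed times, with the balls of each owner in order of height. For $w\in S_k$, let $r_w$ be the first of these times whose edge contains $w$. For the record to occur, $w$ must have load at least $k$ just before $r_w$.

Let $\sigma_w$ be the last time before $r_w$ at which $w$ receives a non-rare ball, or $0$ if there is none. Put $j_w=\lceil r_w-\sigma_w\rceil$. On $\mathcal B$, the number of rare balls entering $w$ during $(r_w-j_w,r_w)$ must be at least
$$k-h(\sigma_w)\ge k-k_0+\frac{T-r_w}2+\frac{j_w-1}2.$$
None of these balls is an inserted one. Apply (6) and Markov's inequality, and sum over all values $j_w\ge1$. The probability that $\mathcal B$ holds and every $w\in S_k$ has load at least $k$ just before $r_w$ is then at most
$$\prod_{w\in S_k}e^{2-4(k-k_0)-2(T-r_w)}\le e^{4W}\Delta^{-4(k-k_0)}\prod_{w\in S_k}e^{-2(T-r_w)}.$$

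Now integrate over the inserted times. A vertex owning $i\ge1$ witness balls contributes at most
$$\int_{r_1<\dots<r_i\le T}e^{-2(T-r_1)}\,dr_1\cdots dr_i=2^{-i},$$
and each edge rings at rate $2/\Delta$. So the record occurs together with $\mathcal B$ with probability at most $e^{4W}\Delta^{-4(k-k_0)-2P-F-R}$.

For large $n$ we have $4W/\Delta\le\Delta^{-2/3}/2$. Also $F<2W$. By (4) with $\kappa=1$ and Lemma 6,
$$\Pr\big(\mathcal B,\ \max_uX_u(T)>H\big)\le n\Delta e^{4W}\Delta^{-2(H-k_0-\log_2W-2)}\sum_{F<2W,\ R\ge0,\ k\ge k_0}2^{F-R-(k-k_0)}.$$
The right side is $n\Delta^{O(1)-2(H-k_0-\log_2W)}$, which is $o(1)$ for a suitable $H=k_0+\Psi^*+O(1)$. ∎

## 6. One-vertex marginals and Theorem 3

### Approximate mean-field equations

Shift the loads so that the initial minimum is $0$. Let $q_u(k)=\Pr(X_u(r)\ge k)$, and let primes on such quantities denote derivatives in $r$. Fix $\varepsilon\le1/4$ and consider times $r\le\varepsilon\Delta$. We have
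$$q_u'(k)=\mathbb E\big[(I_u(k-1)-I_u(k))(Y_u(k-1)+Y_u(k))\big]\le2\big(q_u(k-1)-q_u(k)\big).$$
One extra ball raises $Y_u(k-1)+Y_u(k)$ by at most $1/\Delta$. So Lemma 4 gives
$$\begin{gathered}q_u'(k)=\big(q_u(k-1)-q_u(k)\big)\big(Aq(k-1)+Aq(k)\big)_u+e_u(k),\\ |e_u(k)|\le2\varepsilon\big(q_u(k-2)-q_u(k)\big).\end{gathered}\tag{7}$$

Put
$$b_k=\frac1n\sum_uq_u(k),\qquad\pi_k=b_k-b_{k+1},\qquad\delta_u(k)=q_u(k)-b_k,\qquad\omega=\sup_k\|A\delta(k)\|_\infty.$$
Let $Q_k=\frac1n\sum_u\mathbb E[I_u(k)Y_u(k)]$, the probability that both ends of a random edge have load at least $k$. Then
$$b_k'=Q_{k-1}-Q_k,\qquad Q_k\le b_k^2+2\omega b_k(1-b_k)+2\varepsilon\pi_{k-1}.\tag{8}$$
The inequality uses Lemma 4 and $\frac1n\sum_u|\delta_u(k)|\le2b_k(1-b_k)$. The latter holds because $\delta(k)$ has mean zero and $\delta_u(k)_+\le q_u(k)(1-b_k)$.

Each vertex receives balls at rate at most $2$. Hence all tails decay superexponentially in $k$, locally uniformly in time. This justifies the termwise differentiations and summations by parts below.

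### Two consequences of the cosh potential

Let $Z\ge0$ be an integer random variable with such a tail, and write $b_k=\Pr(Z\ge k)$ and $\pi_k=\Pr(Z=k)$. For $0<\alpha\le1/2$, put
$$\varphi(x)=\cosh(\alpha(x-\mathbb EZ)),\qquad\Phi=\mathbb E\varphi(Z),\qquad\beta=2\cosh\alpha-2\in[\alpha^2,2\alpha^2].$$
The second difference of $\varphi$ is $\beta\varphi$. For $|h|\le1$ we have $\varphi(x+h)\le2\varphi(x)$, and therefore $\varphi(x+h)\le\varphi(x)+h\varphi'(x)+\beta h^2\varphi(x)$.

Suppose that $Q_k=vb_k+g_k$, where $v\ge0$ and $g_k=0$ for $k\le0$. Summation by parts gives
$$\sum_{k\ge1}\big(\varphi(k)-\varphi(k-1)\big)(Q_{k-1}-Q_k)\le v\,\mathbb E\varphi'(Z)+v\beta\Phi+\beta\sum_k\varphi(k)g_k.\tag{9}$$
We also have
$$\sum_k\varphi(k)b_k(1-b_k)\ge\frac{\Phi-1}{8\alpha}.\tag{10}$$
To prove (10), let $\tilde Z$ be an independent copy of $Z$, and put $y=\alpha(Z-\mathbb EZ)$ and $\tilde y=\alpha(\tilde Z-\mathbb EZ)$. Since $b_k(1-b_k)=\Pr(\tilde Z<k\le Z)$ and $\varphi(k)\ge\frac12\int_{k-1}^k\varphi$, the left side is at least $\mathbb E|\sinh y-\sinh\tilde y|/(4\alpha)$. The average of $\cosh$ over any interval with endpoint $y$ is at least $\sinh|y|/(2|y|)$. Also $\mathbb E_{\tilde y}|y-\tilde y|\ge|y|$. Thus $\mathbb E|\sinh y-\sinh\tilde y|\ge\frac12\mathbb E\sinh|y|\ge\frac12(\Phi-1)$.

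**Lemma 9.** Let $(Z_r)$ be random variables as above, with $0\le Z_0\le K$. Suppose their tails satisfy $b_k'=Q_{k-1}-Q_k$, where $0\le Q_k=vb_k+g_k$ for a constant $v\in[1,2]$. Suppose that $g_k=0$ for $k\le0$ and that
$$g_k\le\pi_{k-1}-\tfrac12b_k(1-b_k).$$
Then $\mathbb EZ_r=\mathbb EZ_0+vr$, and for $r\ge32K$ and $z\ge0$,
$$\Pr(|Z_r-\mathbb EZ_r|\ge z)\le6e^{-z/128}.$$

*Proof.* The mean grows at rate $Q_0=v$. Take $\alpha=1/128$. The motion of the centre of $\varphi$ cancels the term $v\,\mathbb E\varphi'(Z)$ in (9). Since $\sum_k\varphi(k)\pi_{k-1}\le2\Phi$, (10) gives
$$\Phi'\le\beta\big(4\Phi-8(\Phi-1)\big)=4\beta(2-\Phi).$$
Hence $\Phi(r)\le2+e^{\alpha K-4\alpha^2r}\le3$ for $r\ge32K$. Apply Markov's inequality. ∎

The *spread* of a vector is its maximum minus its minimum. The next lemma is essentially due to [12].

**Lemma 10.** Start from a constant vector. After any fixed number of balls, $\Pr(\text{spread}>K)\le4ne^{-\gamma K/64}$.

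*Proof.* We may assume $\gamma>0$. Condition on the current vector, let $Z$ be the load of a uniform vertex, and take $\alpha=\gamma/32$. By the definition of $\gamma$, the fraction $Q_k$ of edges with both loads at least $k$ satisfies $Q_k\le b_k-\gamma b_k(1-b_k)$.

The next ball raises $b_k$ by $(Q_{k-1}-Q_k)/n$ in expectation. By (9) and (10), it raises the average of $\varphi$ by at most $(\mathbb E\varphi'(Z)+\beta\Phi-4\beta(\Phi-1))/n$ in expectation. Since $\varphi'$ is increasing, moving the centre by $1/n$ then adds at most $(-\mathbb E\varphi'(Z)+\beta\Phi)/n$.

So the expected change of $\Phi$ is at most $(2\beta/n)(2-\Phi)$, and $\mathbb E\Phi\le2$ at all steps. A spread above $K$ forces $\Phi\ge e^{\alpha K/2}/(2n)$. ∎

### Proof of Theorem 3

By monotonicity in $m$, we may assume that $t\ge2$ is an integer; Theorem 1 supplies the lower bound when $m<2n$. Put $T=t+1$ and $\varepsilon=T/\Delta$. We claim that for all $u$, $r\le T$ and $z\ge0$,
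$$\Pr(X_u(r)\ge r+D_0+z)\le6e^{-z/128},\tag{11}$$
where $D_0=0$ if $G$ is vertex-transitive and $D_0=4T^2/\Delta$ in general.

If $G$ is vertex-transitive, then $q_u(k)=b_k$ and $\omega=0$. So (11) follows from (8) and Lemma 9 with $v=1$ and $K=0$.

In general, put $\hat b_k=1$ for $k\le0$, and for $k\ge1$ define $\hat b_k$ by
$$\hat b_k'=\hat b_{k-1}^2-\hat b_k^2+2\varepsilon(\hat b_{k-2}-\hat b_k),\qquad\hat b_k(0)=0.$$
By induction on $k$ we have $0\le\hat b_k\le\hat b_{k-1}$. Indeed, the right side is nonnegative at $\hat b_k=0$, and is at most $\hat b_{k-1}'$ at $\hat b_k=\hat b_{k-1}$. Also $\hat b_k'\le2\hat b_{k-2}$, which gives superexponential decay. So $\hat b$ is the tail of a random variable. Lemma 9 applies to it with $Q_k=\hat b_k^2+2\varepsilon(\hat b_{k-1}+\hat b_k)$, $v=1+4\varepsilon$ and $K=0$.

To obtain (11), it remains to show that $q_u(k)\le\hat b_k$. Use induction on $k$, and put $g=\max_uq_u(k)$. Applying (7) at a maximizing vertex gives, for almost every time,
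$$g'\le(\hat b_{k-1}-g)(\hat b_{k-1}+g)+2\varepsilon(\hat b_{k-2}-g).$$
The comparison principle for scalar differential equations gives $g\le\hat b_k$, as required.

By (11), $\mathbb E(X_u(r)-r)_+\le D_0+768$. The expected average load is $r$, so the average over $u$ of $\mathbb E(r-X_u(r))_+$ obeys the same bound. By (11) and Markov's inequality, Proposition 8 applies with $\bar x=T'=0$ and $D=8(D_0+768)+3$. ∎

## 7. Expanders: proof of Theorem 2

Put
$$\Lambda=\gamma^{-1}\ln n,\qquad K=\lceil\Lambda^6\rceil,\qquad T=1100K,\qquad\eta=T^{-4},\qquad\varepsilon=2T/\Delta.$$
For large $n$ we have $n\ge\Delta\ge T^{11}$. We show that all neighbourhoods keep nearly the same load distribution for a long time, and that the process forgets its initial state within that time.

### Stability of the marginals

**Lemma 11.** Start from a vector of spread at most $K$. If $\omega\le2\eta$ on $[0,T]$, then $\omega\le\eta/2$ on $[T,2T]$. If the initial vector is constant, then $\omega\le\eta/2$ on $[0,2T]$.

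*Proof.* Use the norm $\|\delta\|=\sum_{k\ge1}\|\delta(k)\|_\infty$, which is at least $\omega$. Suppose that $\omega\le2\eta$ on $[0,r_*]$, where $r_*\le2T$. Since $\omega$ is continuous, it suffices to prove that $\|\delta\|\le\eta/2$ at time $r_*$ whenever $r_*\ge T$ or the initial vector is constant. All times below lie in $[0,r_*]$.

For $k\ge1$, both $q_u(k)$ and $|\delta_u(k)|$ are at most $\Pr(K+\mathrm{Poi}(2r)\ge k)$. In particular $\|\delta\|=O(T)$. Put $a_k=b_k+b_{k+1}$. Substituting $q=b+\delta$ in (7) and subtracting the average over $u$ gives
$$\delta'(k)=a_{k-1}\big(\delta(k-1)-\delta(k)\big)+\pi_{k-1}A\big(\delta(k-1)+\delta(k)\big)+f(k).\tag{12}$$
Here $f(k)$ is the vector with entries $(\delta(k-1)-\delta(k))_u\,(A\delta(k-1)+A\delta(k))_u+e_u(k)$, minus its average. Thus $\|f\|=O(\eta\|\delta\|+\varepsilon T)$.

Regard $a_k$ and $\pi_k$ as given functions of time. Let $U(r,r_0)$ be the solution operator of the linear system (12) with $f=0$, where the component at level $0$ is zero.

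*$U$ does not increase the norm.* For a solution of the linear system, the sup norms $m_k$ of its components satisfy, almost everywhere,
$$m_k'\le(a_{k-1}+\pi_{k-1})m_{k-1}-(a_{k-1}-\pi_{k-1})m_k=2b_{k-1}m_{k-1}-2b_km_k.$$
The right sides sum to zero.

*$U$ contracts data of mean zero.* The component along an eigenvector of $A$ with eigenvalue $\lambda\in[-1,1-\gamma]$ satisfies
$$y_k'=\chi_{k-1}y_{k-1}-\big(\chi_k+(1-\lambda)(\pi_{k-1}+\pi_k)\big)y_k,\qquad\chi_k=2b_k-(1-\lambda)\pi_k\in[0,2].$$
Let $Z$ have tail $b$, put $\alpha=\gamma/16$, and define the weights
$$w_k=\exp(\alpha\,\mathbb E|Z-k|)\ge1.$$
Then $w_{k+1}/w_k=e^{\alpha(1-2b_{k+1})}$. By (8), $\mathbb E(Z-k)_+$ has derivative $Q_k$ and $\mathbb EZ$ has derivative $1$. Hence
$$w_k'/w_k=\alpha(2Q_k-1)\le\alpha(2b_k^2-\tfrac34).$$
Also $\chi_k(1-2b_{k+1})\le2b_k-4b_k^2+6\pi_k$. Therefore the derivative of $\sum_kw_k|y_k|$ is at most $\sum_kc_kw_k|y_k|$, where
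$$c_k=\frac{w_k'}{w_k}+\chi_k\Big(\frac{w_{k+1}}{w_k}-1\Big)-\gamma\pi_k\le\alpha\Big(2b_k(1-b_k)-\frac34\Big)+2\alpha^2+(6\alpha-\gamma)\pi_k\le-\frac\alpha8.$$

Write $\delta^{r}$ for $\delta$ at time $r$. At time $r_0$ we have $w_k\le e^{\alpha(k+K+r_0)}$. The Poisson bound on $\delta$ thus gives $\sum_kw_k\|\delta^{r_0}(k)\|_\infty\le(2/\alpha)e^{\alpha(2K+5r_0)}$. Expanding in an orthonormal eigenbasis of $A$,
$$\|U(r,r_0)\delta^{r_0}\|\le\frac{2n^{3/2}}\alpha\exp\Big(\alpha\Big(2K+5r_0-\frac{r-r_0}8\Big)\Big).$$
This is at most $1/n$ when $r-r_0\ge24K+40r_0$.

*Two applications of Duhamel's formula.* For such $r$ and $r_0$, we have shown that
$$\|\delta^r\|\le\frac1n+O\Big(\int_{r_0}^r\big(\eta\|\delta^\sigma\|+\varepsilon T\big)\,d\sigma\Big).$$
Taking $r_0=0$ gives $\|\delta^r\|=O(T^{-2})$ for $r\ge24K$. Taking $r_0=24K$ then gives $\|\delta^r\|=O(T^{-5})\le\eta/2$ for $r\ge T$. If the initial vector is constant, then $\delta^0=0$, and both steps work with $r_0=0$ for every $r$. ∎

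### Balance persists

Call a load vector *balanced* if its spread is at most $K$ and
$$\iota:=\max_{u,k}\Big|Y_u(k)-\frac1n\sum_vY_v(k)\Big|\le\eta.$$
From any initial vector of spread at most $K$, with probability at least $1-e^{-T}$,
$$|\iota-\omega|\le\eta/2\quad\text{throughout }[0,2T].\tag{13}$$
To see this, it suffices to have $|Y_u(k)-\mathbb EY_u(k)|\le\eta/4$ for all $u$, all $k$ and all these times. Apply Lemma 5 with $\zeta=\eta/16$ to each neighbourhood, each level $1\le k\le10T$, and each time in a grid of mesh $\eta/32$. The total failure probability is at most $nT^{O(1)}\exp(-\Omega(\Delta/T^9))\le e^{-T}$. Other times follow because $Y_u(k)$ increases in time and its mean is $2$-Lipschitz. Higher levels follow because $Y_u(k)$ decreases in $k$ and $\mathbb EY_u(10T)\le e^{-\Omega(T)}$.

**Lemma 12.** Starting from empty bins, w.h.p. all load vectors during the first $2e^{\Lambda^5}$ balls are balanced.

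*Proof.* Run for time $e^{\Lambda^5}$. W.h.p. the number of balls is between $2e^{\Lambda^5}$ and $2ne^{\Lambda^5}$. Since $\gamma K\ge\Lambda^5\ln n$, Lemma 10 and a union bound show that w.h.p. the spread never exceeds $K$.

For each $j$ with $jT\le e^{\Lambda^5}$, view the process as restarted from $X(jT)$, with its own function $\omega$. W.h.p. (13) holds for all these restarts. Lemma 11 first gives $\iota\le\eta$ on $[0,2T]$.

Now suppose that $\iota\le\eta$ on $[jT,(j+1)T]$. By (13), the process restarted at $jT$ has $\omega\le2\eta$ on its interval $[0,T]$. By Lemma 11 and (13), $\iota\le\eta$ on $[(j+1)T,(j+2)T]$. Induction on $j$ finishes the proof. ∎

### The case $m\le e^{\Lambda^5}$

If $m\le Tn$, Theorem 3 applies, since $T^2\le\Delta$. Otherwise let $x$ be the vector after $m-(T-1)n$ balls, and run the continuous-time process from $x$ for time $T$.

By Lemma 12 and Markov's inequality, w.h.p. $x$ is such that this run stays balanced with conditional probability $1-o(1)$. Fix such an $x$. The event of staying balanced intersects the event (13). Since $\omega$ is deterministic given $x$, it follows that $\omega\le2\eta$ on $[0,T]$.

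By (8), Lemma 9 applies to the averaged tails $b_k$, with $v=1$. Also $\mathbb EY_u(k)\le b_k+2\eta$ for every $u$. This gives hypotheses 2 and 3 of Proposition 8, with $T'=32K$ and an absolute constant $D$. Hypothesis 1 holds because w.h.p., at time $32K$, the average is at most $\bar x+32K+1$ and the spread is at most $K$. Proposition 8 now gives (2).

### The case $m>e^{\Lambda^5}$

Put $K_1=\lceil200\Lambda\rceil$. By Lemma 10, after any fixed number of balls from a constant vector, the spread is at most $K_1$ with probability at least $1-1/n$. The diameter of $G$ is $O(\Lambda)$, because every set $S$ of at most $n/2$ vertices has at least $\gamma|S|/2$ outside neighbours.

*Claim.* There is an integer $\ell=O(\Lambda^3)$ with the following property. If $x\ne y$ have equal totals and spreads at most $K_1$, then some sequence of at most $\ell$ common rings strictly decreases $\|x-y\|_1$.

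*Proof of the claim.* Take a shortest path $u_0,\dots,u_d$ from $\{u:x_u>y_u\}$ to $\{u:x_u<y_u\}$. The vectors agree at its interior vertices. For $i=1,\dots,d$, ring the pair $(u_i,u_{i-1})$ exactly $j$ times. Here $j$ is the least integer that is at least the absolute load difference across this edge in both vectors, and that makes $y_{u_{i-1}}+y_{u_i}$ even.

Let $E$ be the sum of $x-y$ over the two endpoints. After the stage, $x-y$ equals $\lfloor E/2\rfloor$ at $u_{i-1}$ and $\lceil E/2\rceil$ at $u_i$. Thus a positive discrepancy travels along the path. At the last stage it meets a negative one, and the distance drops.

Throughout, $\|x-y\|_\infty\le2K_1$. So $j$ exceeds the load difference in either vector by at most $4K_1+1$, and each stage raises either maximum by at most this amount. All spreads therefore stay $O(K_1d)$, and the total number of rings is $O(K_1d^2)=O(\Lambda^3)$. This proves the claim.

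Choose an integer $m_1\in[e^{\Lambda^5}/2,\,e^{\Lambda^5}]$ such that $n$ divides $m-m_1$. Take the true vector after $m-m_1$ balls and the constant vector with the same total, and give both the same $m_1$ further rings. Let $\mathcal E$ be the event that the true vector starts this period with spread at most $K_1$. On $\mathcal E$ the initial $\ell_1$ distance is at most $nK_1$. Let $\vartheta$ be the probability that $\mathcal E$ holds and the two final vectors differ.

Split the $m_1$ rings into blocks of length $\ell$. At the start of each block, with probability at least $\vartheta-2/n$, the event $\mathcal E$ holds and the claim applies. The block then begins with the required sequence with probability at least $(n\Delta)^{-\ell}=e^{-O(\Lambda^4)}$. The distance never increases, so taking expectations of its total decrease on $\mathcal E$ gives
$$\lfloor m_1/\ell\rfloor\,e^{-O(\Lambda^4)}\,(\vartheta-2/n)\le nK_1.$$
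Hence $\vartheta=o(1)$, and w.h.p. the final vectors coincide. The gap of the vector that started constant has the law of $M_{m_1}-m_1/n$, which satisfies (2) w.h.p. by the previous case. This proves Theorem 2. ∎
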